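\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fl}{fill}

\title{Stable cuts and flexible realisations of graphs\\ with few redundant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices needs $2n-3$ edges to be generically rigid in the plane, and it needs the same number to have no stable cut. We prove that a graph with at most $2n-3+k$ edges and no stable cut has treewidth $O(k)$, where $k\ge1$. This is best possible up to the constant. In particular, every connected graph whose treewidth is large compared with $k$ has a flexible realisation in the plane with positive edge lengths.

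It follows that, for every fixed $k$, the existence of a stable cut and the existence of a NAC-colouring can be decided in linear time. Both questions were open for graphs with $2n-2$ edges and for graphs of maximum degree four. The main tool is an extension of the theorem of Chen and Yu: a graph with at most $2n-4$ edges has a stable cut avoiding any given stable set whose deletion leaves a connected graph.
\end{abstract}

\section{Introduction}

A \emph{realisation} of a graph $G$ assigns a point of the plane to each vertex. It is \emph{quasi-injective} if all edges have positive length, and \emph{flexible} if the points can be moved continuously so that the edge lengths stay fixed while some other distance changes. The graph is \emph{rigid} if its generic realisations are not flexible. A rigid graph on $n\ge2$ vertices has at least $2n-3$ edges, and any edges beyond this number are redundant for generic rigidity. They need not be redundant in special positions, since many rigid graphs have flexible realisations.

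Grasegger, Legersk\'y and Schicho turned the existence of such a realisation into a colouring problem. A \emph{NAC-colouring} is a colouring of the edges that uses both red and blue and in which no cycle has exactly one edge of either colour. A \emph{stable cut} is a stable set of vertices whose deletion disconnects the graph.

\begin{theorem}[{\cite[Theorems 3.1 and 4.4]{GLS}}]\label{thm:GLS}
For a connected graph, having a flexible quasi-injective realisation is equivalent to having a NAC-colouring. Both hold if the graph has a stable cut.
\end{theorem}

Both notions are well understood when there are no redundant edges. Chen and Yu~\cite{CY} showed that every graph with at most $2n-4$ edges has a stable cut. Le and Pfender~\cite{LP}, in a proof completed by Rauch and Rautenbach~\cite{RR}, showed that the graphs with $2n-3$ edges and no stable cut are built by gluing triangles and $3$-prisms along cliques. Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon~\cite{CGH} deduced that the $2$-trees are the only minimally rigid graphs without a NAC-colouring. They also proved that every graph without a stable cut is rigid.

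On the other hand, both existence problems are NP-complete for graphs with at most $(2+\varepsilon)n$ edges, and for graphs of maximum degree five~\cite{LR,LMM,LL}. The range in between has remained open. The case of $2n-2$ edges is posed for both problems in~\cite[Section~6]{CGH}, and La\v{s}tovi\v{c}ka and Legersk\'y~\cite{LL} ask about NAC-colourings of graphs with $2n+O(1)$ edges. This range includes the graphs of maximum degree four. For these, Le, Mosca and M\"uller~\cite{LMM} solved the stable cut problem in the claw-free case and left the general case open; see also~\cite{KL}.

Our main result is a structural theorem for any number of redundant edges.

\begin{theorem}\label{thm:main}
There is a constant $\gamma$ such that, for every $k\ge1$, every graph with $n$ vertices, at most $2n-3+k$ edges and no stable cut has treewidth at most $\gamma k$.
\end{theorem}

By Theorem~\ref{thm:GLS}, the same bound holds for connected graphs with no flexible quasi-injective realisation. Linear dependence on $k$ is necessary in both statements. Indeed, take a $2$-tree and add the edges of a cubic expander with about $k$ edges on some of its vertices. The result has treewidth $\Omega(k)$, and has neither a stable cut nor a NAC-colouring.

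Theorem~\ref{thm:main} answers all of the complexity questions above.

\begin{corollary}\label{cor:alg}
Let $G$ be a connected graph with $n$ vertices and at most $2n-3+k$ edges, where $k\ge1$.
\begin{enumerate}
\item Whether $G$ has a stable cut can be decided in time $2^{O(k)}n$.
\item Whether $G$ has a NAC-colouring, or equivalently a flexible quasi-injective realisation, can be decided in time $f(k)n$ for some function $f$.
\end{enumerate}
In particular, both problems can be solved in linear time for graphs of maximum degree four.
\end{corollary}

The proof rests on our second result. Chen and Yu~\cite{CY} showed that, in a $2$-connected graph with at most $2n-4$ edges, the stable cut can be chosen to avoid one given vertex. We show that arbitrarily many vertices can be avoided under the same edge count.

\begin{theorem}\label{thm:avoid}
Let $G$ be a graph with $n$ vertices and at most $2n-4$ edges, and let $L$ be a stable set such that $G-L$ is connected. Then $G$ has a stable cut disjoint from $L$.
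\end{theorem}

This lets us place many vertices in the cut in advance, by deleting them and forbidding their neighbours. Roughly speaking, each such step removes a redundant edge, unless the graph looks locally like the line graph of a subcubic graph. In such line graphs, stable cuts can be grown from cycles and paths.

Section~\ref{sec:prelim} collects notation and known results. We prove Theorem~\ref{thm:avoid} in Section~\ref{sec:avoid}. In Section~\ref{sec:plain} we find a large line graph inside a putative counterexample to Theorem~\ref{thm:main}, and in Section~\ref{sec:line} we complete the proof. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. When vertices are identified, we discard loops and repeated edges. A \emph{cut} is a vertex set, possibly empty, whose deletion leaves a disconnected graph. We identify components with their vertex sets, write $c(G)$ for their number, and put $\cyc(G)=|E(G)|-|V(G)|+c(G)$.

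Let $G=(V,E)$ and $X\subseteq V$. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. The number of edges of $G[X]$ is $e(X)$, the number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$, and the largest size of a stable subset of $X$ is $\alpha(X)$. Define
\[
\delta(X)=2|X|-e(X),\qquad \delta(G)=\delta(V),\qquad g(X)=e(X)+e(X,V\setminus X)-2|X|.
\]
If $C$ is disjoint from $X$ and $N(C)\subseteq X$, then $\delta(X\cup C)=\delta(X)-g(C)$. Summing over the components $C$ of $G-X$ gives
\begin{equation}\label{eq:sum}
\sum_C g(C)=\delta(X)-\delta(G).
\end{equation}

\subsection{Rigid graphs}

We use rigidity theory only through the following consequence of~\cite{CGH}.

\begin{lemma}\label{lem:colour}
If $G$ has no stable cut and $\delta(G)\ge3-k$, then $G-B$ is $4$-colourable for some set $B$ of at most $k$ vertices.
\end{lemma}

\begin{proof}
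We may assume $|V|\ge2$. By~\cite[Corollary 4.3]{CGH}, $G$ is rigid. It therefore has a spanning subgraph with $2|V|-3$ edges in which any $s\ge2$ vertices span at most $2s-3$ edges. This subgraph is $3$-degenerate. Put one end of each remaining edge in $B$.
\end{proof}

\subsection{Treewidth}

We need a standard fact that goes back to Robertson and Seymour; see~\cite[Section 11.2]{FG}.

\begin{lemma}\label{lem:sep}
Let $\theta$ be a positive integer and let $G$ have treewidth greater than $4\theta$. Then there is a set $T\subseteq V$ such that, whenever $|X|\le\theta$, some component of $G-X$ contains more than half of $T$.
\end{lemma}

\section{Stable cuts avoiding a stable set}\label{sec:avoid}

Let $L$ be a stable set of $G$, possibly empty. For $A\subseteq V\setminus L$, put
\[
\kappa(A)=e(A)+e(A,L)-2|A|+1,\qquad\text{and let}\qquad
\Psi(G,L)=\sum_C\left\lfloor\frac{\kappa(C)}2\right\rfloor-|L|,
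\]
where the sum is over the components of $G-L$. Like Chen and Yu, we argue by contracting edges at forbidden vertices. The difficulty is that a contraction may split a component of $G-L$. The rounding in the definition of $\Psi$ pays for this.

\begin{theorem}\label{thm:psi}
Let $G$ be a nonempty graph and $L$ a stable set that meets every stable cut of $G$. Then $\Psi(G,L)\ge-1$. Consequently, $\delta(G)\le2+c(G-L)$.
\end{theorem}

Theorem~\ref{thm:avoid} is the case $c(G-L)=1$.

\begin{proof}
The second assertion follows from the first, because $\sum_C\kappa(C)=2|L|-\delta(G)+c(G-L)$. Take a counterexample to the first with $|V\setminus L|$ minimum.

Suppose that some $u\in L$ has a stable neighbourhood. Since $N(u)$ avoids $L$, it is not a cut. Hence $G$ is a star with centre $u$, we have $L=\{u\}$, and $\Psi=-1$, a contradiction. So every vertex of $L$ lies in a triangle.

Call a triangle \emph{marked} if it meets $L$. For a component $C$ of $G-L$, let $f(C)$ count the marked triangles with two vertices in $C$. Then $\sum_C f(C)\ge|L|>\sum_C\lfloor\kappa(C)/2\rfloor$, so we can fix a component $C$ with
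\begin{equation}\label{eq:many}
2f(C)>\kappa(C).
\end{equation}
Let $\varepsilon\in\{0,1\}$ be the parity of $\kappa(C)$. For $x\in C$, let $j(x)=|N(x)\cap L|$, let $b(x)$ be the number of components of $G[C]-x$, and let $f(x)$ be the number of marked triangles containing $x$. For a component $A$ of $G[C]-x$, let $f(x,A)$ be the number of these triangles that meet $A$, and put
\[
\kappa_x(A)=\kappa(A)+e(x,A)-f(x,A).
\]
Then $\sum_A\kappa_x(A)=\kappa(C)+b(x)+1-j(x)-f(x)$. Let $o(x)$ be the number of odd terms in this sum.

Form $G'$ by identifying $x$ with all its neighbours in $L$, and let $L'$ be the image of $L\cup\{x\}$. Then $L'$ is stable, it meets every stable cut of $G'$, and $|L'|=|L|+1-j(x)$. In $(G',L')$, the $\kappa$-value of each component $A$ of $G[C]-x$ is at most $\kappa_x(A)$, and the $\kappa$-values of the other components have not increased. By minimality $\Psi(G',L')\ge\Psi(G,L)+1$, so
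\[
\sum_A\left\lfloor\frac{\kappa_x(A)}2\right\rfloor+j(x)-1\ \ge\ \left\lfloor\frac{\kappa(C)}2\right\rfloor+1.
\]
Doubling and rearranging gives
\[
f(x)\le(j(x)-1)+(b(x)-1)-o(x)-(1-\varepsilon).
\]
We sum this over $x\in C$. We have $\sum_x(j(x)-1)=\kappa(C)-\cyc(G[C])$. The sum $\sum_x(b(x)-1)$ is one less than the number of blocks of $G[C]$ that contain an edge. It is therefore at most $\cyc(G[C])+r-1$, where $r$ is the number of bridges of $G[C]$. Thus
\begin{equation}\label{eq:few}
2f(C)\le\kappa(C)-1+r-\sum_{x\in C}o(x)-(1-\varepsilon)|C|.
\end{equation}
If $\varepsilon=0$, this contradicts~\eqref{eq:many}, since $r<|C|$.

Suppose that $\varepsilon=1$. Let $xy$ be a bridge of $G[C]$, with sides $A_x\ni x$ and $A_y\ni y$. Then $\kappa(A_x)+\kappa(A_y)=\kappa(C)$, and both $f(x,A_y)$ and $f(y,A_x)$ count the marked triangles on $xy$. Hence $\kappa_x(A_y)+\kappa_y(A_x)$ is odd. Each bridge therefore contributes its own odd term, so $\sum_x o(x)\ge r$. Again~\eqref{eq:few} contradicts~\eqref{eq:many}.
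\end{proof}

We will apply the theorem as follows. Choose a stable set $Z$ of $G$, and disjoint nonempty subsets of $V\setminus Z$, called \emph{classes}, whose union contains $N(Z)$. Delete $Z$ and identify each class to a single vertex. Let $G'$ be the resulting graph and $L$ the set of images of the classes. We call $(G',L)$ a \emph{reduction} of $G$. The case of one class and $Z=\varnothing$ is used in~\cite{LP,RR}.

\begin{lemma}\label{lem:red}
If $G$ has no stable cut and $(G',L)$ is a reduction of $G$, then $L$ meets every stable cut of $G'$, and
\[
\delta(G')\le2+c(G'-L)+e(L).
\]
\end{lemma}

\begin{proof}
If $S$ is a stable cut of $G'$ avoiding $L$, then $S\cup Z$ is a stable cut of $G$. This proves the first assertion. Contracting an edge inside $L$ gives another reduction. It lowers $\delta(G')$ by at most one, lowers $e(L)$ by at least one, and does not change $G'-L$. So we may assume that $L$ is stable and apply Theorem~\ref{thm:psi}.
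\end{proof}

\begin{lemma}\label{lem:g}
Let $G$ have no stable cut, let $|X|\ge2$, and let $C$ be a component of $G-X$. Then $g(C)\ge\alpha(N(C))-1\ge0$. In particular, $\delta(X)\ge\delta(G)$.
\end{lemma}

\begin{proof}
Let $I$ be a largest stable subset of $N(C)$; it is nonempty because $G$ is connected. If $V\ne C\cup I$, take $V\setminus(C\cup I)$ as the only class. Lemma~\ref{lem:red} gives $|I|+2-g(C)\le\delta(G')\le3$. If $V=C\cup I$, then $|I|\ge2$ and $2|I|-g(C)=\delta(G)\le3$. The last assertion follows from~\eqref{eq:sum}.
\end{proof}

\section{Finding a large line graph}\label{sec:plain}

We now begin the proof of Theorem~\ref{thm:main}. Fix $k\ge1$ and let $\theta=\gamma_0k$, where $\gamma_0$ is a sufficiently large integer. \emph{All constants implicit in $O(\cdot)$ are absolute and do not depend on $\gamma_0$}, so quantities that we show to be $O(k)$ may be assumed to be less than $\theta/2$.

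Suppose that some graph $G=(V,E)$ has no stable cut, satisfies $\delta(G)\ge3-k$, and has treewidth greater than $4\theta$. Choose it with as few vertices as possible.

No clique of $G$ is a cut. Otherwise, for such a clique $K$ and some component $C$ of $G-K$, the graph $G[K\cup C]$ has the same treewidth as $G$. Any stable cut of it would be a stable cut of $G$, and $\delta(K\cup C)\ge3-k$ by Lemma~\ref{lem:g}. This contradicts minimality. A set of at most two vertices is stable or a clique, so $G$ is $3$-connected.

By Lemma~\ref{lem:g}, if $G-X$ is disconnected then each of its components has $g(C)\ge1$. So~\eqref{eq:sum} gives
\begin{equation}\label{eq:comps}
c(G-X)\le\delta(X)+k\qquad\text{for all }X\subseteq V.
\end{equation}
Fix $B$ as in Lemma~\ref{lem:colour}. Then $|Y|\le4\alpha(Y)+k$ for every vertex set $Y$. Hence, if $|X|\ge2$, every component $C$ of $G-X$ satisfies
\begin{equation}\label{eq:bdry}
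|N(C)|\le4g(C)+4+k\le4\delta(X)+5k.
\end{equation}

Fix $T$ as in Lemma~\ref{lem:sep}. Call $X\subseteq V$ \emph{small} if some component of $G-X$ contains more than half of $T$. We denote that component by $D(X)$, and put $\partial X=N(D(X))$. We repeatedly use the following fact:
\begin{equation}\label{eq:union}
\text{if $X,Y$ are small and $|\partial X|+|\partial Y|\le\theta$, then $X\cup Y$ is small and $\partial(X\cup Y)\subseteq\partial X\cup\partial Y$.}
\end{equation}
Indeed, $D(\partial X\cup\partial Y)$ exists and lies in $D(X)\cap D(Y)$.

Call a vertex \emph{plain} if its neighbourhood induces the disjoint union of two complete graphs, each on one or two vertices. The aim of this section is the following statement.

\begin{proposition}\label{prop:plain}
There is a small set $Y$ with $|Y|\ge3$ and $|\partial Y|=O(k)$ such that every vertex of $D(Y)$ is plain.
\end{proposition}

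\subsection{Neighbourhoods are small}

\begin{lemma}\label{lem:nbhd-g}
If $Z$ is a nonempty stable set, then $g(C)\le4|Z|+2k$ for every component $C$ of $G-N[Z]$.
\end{lemma}

\begin{proof}
Let $G[N(Z)]$ have $\ell$ components. Then $\delta(N[Z])\le2|Z|+\ell$, so $\sum_Cg(C)\le2|Z|+\ell+k-3$ by~\eqref{eq:sum}. Delete $Z$ and take these $\ell$ components as classes. In this reduction $L$ is stable and $\kappa(C)\le g(C)+1$, so Theorem~\ref{thm:psi} gives $\sum_C\lceil g(C)/2\rceil\ge\ell-1$. Subtracting, we get $\sum_C\lfloor g(C)/2\rfloor\le2|Z|+k-2$. Every term is nonnegative, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nbhd}
For every vertex $z$, the set $N[z]$ is small. If $Z\subseteq V\setminus B$ and $|Z|=O(k)$, then $N[Z]$ is small and $|\partial N[Z]|=O(k)$.
\end{lemma}

\begin{proof}
Call the components of $G[N(z)]$ \emph{pieces}. By Lemma~\ref{lem:g}, a component $C$ of $G-N[z]$ is adjacent to at most $g(C)+1$ pieces. A piece can be added, one vertex at a time, to a set containing $z$ so that $\delta$ never exceeds its initial value by more than one.

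Suppose that $N[z]$ is not small. Consider the small sets $X$ with $\delta(X)\le3$ that consist of $z$, at least one piece, and some components $C$ of $G-N[z]$ with $N(C)\subseteq X$. By~\eqref{eq:bdry} and~\eqref{eq:union}, adding a vertex to a small set with $\delta=O(k)$ keeps it small. So $z$ together with one piece is such a set. Take a maximal one, $X$. It is not $V$, since it is small.

As $G-z$ is connected, some component $C$ of $G-N[z]$ outside $X$ is adjacent to a piece in $X$. Add the at most $g(C)$ missing pieces adjacent to $C$, one vertex at a time. Throughout we have $\delta\le3+g(C)=O(k)$ by Lemma~\ref{lem:nbhd-g}, so the set stays small. Now add $C$. The set is still small, because $C$ was a component of its complement containing at most half of $T$. This last step lowers $\delta$ by $g(C)$, to at most $3$, contradicting maximality.

For the second assertion, by~\eqref{eq:union} and the choice of $B$ we may assume that $Z$ is stable. For every $Z'\subseteq Z$ such that $N[Z']$ is small, Lemma~\ref{lem:nbhd-g} and~\eqref{eq:bdry} give $|\partial N[Z']|\le16|Z|+13k$. So we can add the sets $N[z]$ one at a time, using~\eqref{eq:union}.
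\end{proof}

\subsection{An operation at a vertex}

For $z\in V$, put $D_z=D(N[z])$ and $R_z=V\setminus D_z$. Let $q$ be the number of components of $G[R_z]-z$, and let $I_z$ be a largest stable subset of $N(D_z)$. Note that $I_z\subseteq N(z)$. There are two natural reductions at $z$.
\begin{enumerate}
\item[(a)] Delete $z$, and take the components of $G[R_z]-z$ as classes. This replaces $G[R_z]$ by $q$ isolated vertices.
\item[(b)] Take $R_z\setminus I_z$ as a class. This replaces $G[R_z]$ by a star with $|I_z|$ leaves.
\end{enumerate}
Define
\[
w(z)=\max\{2q,\ |I_z|+2\}-\delta(R_z).
\]
The \emph{operation at $z$} is (a) if the maximum equals $2q$, and (b) otherwise. It increases $\delta(G)$ by at least $w(z)$.

\begin{lemma}\label{lem:w}
If $z$ is not plain, then $w(z)\ge1$ and $\delta(R_z)\le5w(z)$.
\end{lemma}

\begin{proof}
Let $K$ be a component of $G[R_z]-z$. It consists of $s$ pieces, say, and some components $C$ of $G-N[z]$. Each such $C$ is adjacent to at most $g(C)+1$ pieces and $K$ is connected, so $\sum_Cg(C)\ge s-1$. Hence $\delta(K\cup\{z\})\le2+s-\sum_Cg(C)\le3$. It follows that $\delta(R_z)\le q+2$.

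Since $z$ is not a cut vertex, every $K$ meets $N(D_z)$, so $|I_z|\ge q$. Thus $w(z)\ge\max\{0,q-2\}$ and $\delta(R_z)\le w(z)+4$. It remains to show that $z$ is plain if $w(z)=0$.

In that case $q\le2$, $|I_z|=q$, and $\delta(K\cup\{z\})=3$ for every $K$. As $|I_z|=q$, the set $(K\cap N(D_z))\cup\{z\}$ is a clique. It is not a cut, so $K\subseteq N(D_z)$. Hence $K\cup\{z\}$ is a clique with $\delta=3$, and so $|K|\le2$. Finally $q\ne1$, because $N(z)$ is a cut.
\end{proof}

\subsection{Performing many operations}

\begin{proof}[Proof of Proposition~\ref{prop:plain}]
Let $X$ be a maximal small set with $B\subseteq X$, $|X|\ge3$ and $\delta(X)\le6k$. Then $|\partial X|=O(k)$ by~\eqref{eq:bdry}. By maximality $D(X)=V\setminus X$, and each vertex $z\notin X$ has at most one neighbour in $X$. We call this neighbour $h_z$, when it exists. A set of non-plain vertices outside $X$ is \emph{scattered} if their pairwise distances in $G-X$ are at least four.

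\begin{claim}\label{claim:scattered}
If $Z$ is scattered, then $X\cup N[Z]$ is small and $|\partial(X\cup N[Z])|=O(k)$, with a constant independent of $|Z|$.
\end{claim}

\begin{proof}
We use induction on $|Z|$. By the induction hypothesis, Lemma~\ref{lem:nbhd} and~\eqref{eq:union}, the set $X\cup N[Z]$ is small. Put $D=D(X\cup N[Z])$. We bound $|N(D)|$ without further use of the induction hypothesis. We may assume that $N[z]\setminus X$ has a neighbour in $D$ for each $z\in Z$, since discarding the other vertices of $Z$ does not change $D$.

Let $P_z=R_z\setminus\{h_z\}$, with $P_z=R_z$ if $h_z$ does not exist. As $G$ has no cut vertex, every component of $G-N[z]$ has a neighbour in $N[z]\setminus X$. So $P_z$ is connected, and it has a neighbour in $D$.

Let $z,z'\in Z$ be distinct. The set $N[z']\setminus X$ is connected, avoids $N[z]$ and has a neighbour in $D\subseteq D_z$. Hence $z'\in D_z$. It follows that $P_z$ avoids $N[z']$, and therefore $P_z\subseteq D_{z'}$. By symmetry $P_{z'}\subseteq D_z$. An edge between $P_z$ and $P_{z'}$ would thus join $N(z)\setminus X$ to $N(z')\setminus X$, which is impossible. So the sets $P_z$ are pairwise disjoint and non-adjacent, and they avoid $H=\{h_z:z\in Z\}\subseteq\partial X$. Put
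\[
U=\bigcup_{z\in Z}R_z=H\cup\bigcup_{z\in Z}P_z,\qquad W=\sum_{z\in Z}w(z).
\]

A \emph{link} is an edge of $G[U]$ lying in no $G[R_z]$, or a component $C$ of $G-U$ not containing $D$. Its \emph{ends} are its endvertices or the vertices of $N(C)$, respectively. If $s$ of the links are edges, then $\delta(U)\le5W-s$ by Lemma~\ref{lem:w}. By~\eqref{eq:comps}, there are at most $5W+k$ links. At most $e(H)+c(G-H)\le2|H|+k$ of them have all their ends in $H$. Every other link has an end in some $P_z$. It also has an end outside $R_z$; for components this holds because $G-R_z$ is connected.

Let $p=1/10$. Independently, declare each vertex of $H$ \emph{active} with probability $p$, and toss a coin for each $z\in Z$. We \emph{choose} $z$ if its coin shows heads and $h_z$, if it exists, has the right status: active if the operation at $z$ puts it in a class, and inactive otherwise. The probability of heads is set to $p^2$, $p$ or $p^2/(1-p)$, so that $z$ is chosen with probability exactly $p^2$. In each case it is at most $p$.

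Call a link \emph{live} if each of its ends is an active vertex of $H$ or lies in $P_z$ for a chosen $z$. A link with an end in $P_z$ and an end outside $R_z$ is live with probability at most $p^3$. So the number $\lambda$ of live links satisfies
\[
\mathbb E\lambda\le2|H|+k+p^3(5W+k).
\]

Perform the operations at all chosen vertices, merging any classes that share a vertex of $H$. The status condition makes these operations compatible, so we obtain a reduction $(G',L)$. Each operation leaves the other graphs $G[R_z]$ unchanged, apart from renaming $h_z$. Hence
\[
\delta(G')\ge3-k+\sum_{z\text{ chosen}}w(z).
\]

We next show that $c(G'-L)+e(L)\le1+|H|+\lambda$. Each edge inside $L$ comes from a live link. Let $Q$ be a component of $G'-L$ avoiding $D\cup H$. It avoids $P_z$ for every unchosen $z$, because $P_z$ is connected and adjacent to $D$. So if $Q$ contains a component of $G-U$, that component is a live link. Otherwise $Q$ contains a vertex of $I_z\cap P_z$ for some chosen $z$. This vertex has a neighbour outside $R_z$, which must lie in $H$ and in a class. The edge between them is a live link. The links found in this way are all distinct, which proves the inequality.

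Applying Lemma~\ref{lem:red} and taking expectations, we obtain
\[
p^2W\le2k+3|H|+p^3(5W+k).
\]
Since $5p=1/2$, this gives $W=O(k)$. Finally, $D$ is a component of $G-(\partial X\cup U)$, and $\delta(\partial X\cup U)\le2|\partial X|+5W$. So $|N(D)|=O(k)$ by~\eqref{eq:bdry}.
\end{proof}

Let $Z$ be a maximal scattered set. Put $Y_1=X\cup N[Z]$, and $Y_{i+1}=Y_i\cup N[\partial Y_i\setminus X]$ for $i=1,2$. By Claim~\ref{claim:scattered}, Lemma~\ref{lem:nbhd} and~\eqref{eq:union}, each $Y_i$ is small and $|\partial Y_i|=O(k)$. By induction on $i$, the vertices of $D(Y_i)$ have distance greater than $i$ from $Z$ in $G-X$. By maximality of $Z$, every vertex of $D(Y_3)$ is plain.
\end{proof}

\section{The treewidth bound}\label{sec:line}

Let $D=D(Y)$ be given by Proposition~\ref{prop:plain}. Then $|V\setminus D|\ge3$ and $|N(D)|=O(k)$. Also $g(D)=O(k)$, by~\eqref{eq:sum} applied to $N(D)$.

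Each vertex of $D$ lies in exactly two maximal cliques of $G$. Both have size two or three, and at least one is a triangle, since $G$ has no stable cut. Let $\Gamma$ be the graph whose \emph{nodes} are the maximal cliques meeting $D$, and in which each vertex of $D$ is an edge joining its two cliques. Then $\Gamma$ is simple, connected and subcubic, and $G[D]$ is its line graph. For a set $K$ of nodes, we regard the edge set $E(K)$ of $\Gamma[K]$ as a subset of $D$.

A node is \emph{outer} if it is not contained in $D$. An outer node has degree one or two, and we call it a \emph{gate} if it has degree two. The other nodes are triangles in $D$, which have degree three, and two-element cliques in $D$, which have degree two and which we call \emph{bars}. Let there be $t$ gates and $b$ bars.

The value $g(D)$ is obtained by summing, over all nodes, the number of edges of the clique that meet $D$ minus the degree of the node. A gate contributes $1$, a bar contributes $-1$, and every other node contributes at least $0$. Therefore
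\begin{equation}\label{eq:tb}
t-b\le g(D)=O(k).
\end{equation}

No two bars are adjacent, since every vertex of $D$ lies in a triangle. Moreover, no node is adjacent to two bars. Suppose that $\{x,y,h\}$ is adjacent to the bars $\{x,x'\}$ and $\{y,y'\}$. The cut $\{h,x',y'\}$ is not stable, and $x,y$ are plain, so $x'y'$ is an edge. It lies in a triangle $\{x',y',h'\}$. Then $\{h,h'\}$ is a cut, a contradiction.

\subsection{Cycles and paths}

A matching cut of $\Gamma$ gives a stable set of $G$. The next lemma adapts the familiar way of finding a matching cut in a subcubic graph by starting from a cycle; see~\cite{Ch}.

A \emph{seed} is the node set of a cycle of $\Gamma$ with no gates, or of a path with no gates that joins two bars and contains no other bar. The \emph{hull} of a seed is obtained by repeatedly adding any node with at least two neighbours in the current set.

\begin{lemma}\label{lem:hull}
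The hull of every seed contains a gate. Disjoint seeds have disjoint hulls.
\end{lemma}

\begin{proof}
At every stage of the construction, each node of the current set has at most one neighbour outside it. So a node of one such set can never be added to another such set that is disjoint from it. This proves the second assertion.

The edges of $\Gamma$ leaving a hull $K$ form a matching, and hence a stable set of $G$. If $K$ has no gate, then it has no outer node at all. This stable set then separates $E(K)$ from $V\setminus D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cubic}
There is an absolute constant $\gamma_1$ with the following property. Let $F$ be a subcubic graph and $S\subseteq V(F)$, with $\cyc(F)>\gamma_1|S|$. Then there is a set $A\supseteq S$ such that $F-A$ contains a cycle and each node of $A$ has at most one neighbour outside $A$.
\end{lemma}

\begin{proof}
Put $s=|S|$ and $M=\cyc(F)$. We may assume $s\ge1$. Start with $A=S$. If $v\in A$ has $d$ neighbours outside $A$, its \emph{defect} is $\max\{0,d-1\}$. The total defect $j$ is initially at most $2s$.

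Whenever $F-A$ has a node of degree at most one, move it to $A$. This neither increases $j$ nor changes $\cyc(F-A)$. So we may assume that $F-A$ has minimum degree at least two. It then has at most $2M$ nodes of degree three.

Suppose $j\ge1$. At least $j$ nodes of $F-A$ are adjacent to a node of positive defect, and they have degree two in $F-A$. Let $r=\lfloor\log_2(2M/j)\rfloor+1$. We claim that one of these nodes starts a path in $F-A$, with between $2$ and $2r+1$ nodes, whose last node has degree two in $F-A$ or has two neighbours on the path. If not, the balls of radius $r$ around these nodes are disjoint, and each contains at least $2^r$ nodes of degree three. This is impossible because $j2^r>2M$.

Move this path to $A$. Its nodes have defect zero, so $j$ decreases. Meanwhile $\cyc(F-A)$ drops by at most $2(2r+1)$. Repeat until $j=0$. The total drop is at most
\[
\sum_{j=1}^{2s}\left(4\log_2\frac{2M}j+6\right)\le2s\left(4\log_2\frac{\mathrm eM}s+6\right),
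\]
which is less than $M$ when $M/s$ is large enough.
\end{proof}

Let $\nu$ be the largest number of disjoint seeds of the second kind, that is, paths between bars.

\begin{lemma}\label{lem:nu}
We have $\cyc(\Gamma)=O(\nu+k)$.
\end{lemma}

\begin{proof}
Let $F$ be obtained from $\Gamma$ by deleting the gates, and put $y=\cyc(\Gamma)-\cyc(F)$. Then $y\le t-c(F)+1$.

At most $y$ gates have both neighbours in one component of $F$. Let $S$ contain one neighbour of each of them. If $\cyc(F)>\gamma_1y$, take $A$ from Lemma~\ref{lem:cubic}. The hull of a cycle in $F-A$ can acquire neither a node of $A$ nor a gate, contrary to Lemma~\ref{lem:hull}. Hence $\cyc(\Gamma)\le(\gamma_1+1)y$.

A component of $F$ with $b'$ bars contains $\lfloor b'/2\rfloor$ disjoint path seeds. To see this, root a spanning tree at a leaf. A minimal rooted subtree with at least two bars has exactly two, because bars have degree two. Take the path between them, delete the subtree, and repeat. Using~\eqref{eq:tb}, we get
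\[
2\nu\ge b-c(F)\ge t-c(F)-O(k)\ge y-O(k).\qedhere
\]
\end{proof}

For a set $A$ of nodes, let $\fl(A)$ be the union of $A$ and the components of $\Gamma-A$ that contain no outer node. If $A'\subseteq\fl(A)$, then $\fl(A')\subseteq\fl(A)$.

\begin{lemma}\label{lem:gain}
Let $A$ be the hull of a path seed. There is a set $K\subseteq\fl(A)$ with $\fl(K)=K$ such that identifying $E(K)$ to one vertex increases $\delta(G)$ by at least one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hull}, some node outside the path has two neighbours on it. No bar is adjacent to a bar, and no node is adjacent to two bars, so this node closes a cycle with at most one bar. Among all cycles $O$ in $\fl(A)$ with at most one bar, choose one for which $K=\fl(O)$ is minimal.

Call a node of $O$ an \emph{attachment} if it is a gate or has a neighbour outside $K$. An attachment is a triangle of $G$ with exactly two vertices in $E(K)$. Every other node of $K$ is contained in $E(K)$. Since $G$ is $3$-connected, there are at least three attachments.

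We show that $K$ contains at most one bar. Let $P$ be a subpath of $O$ that contains all attachments and no bar, and whose ends are attachments. Each node of $P$ has at most one neighbour in $K\setminus P$. Let $C$ be a component of $\Gamma[K]-P$. The hull of a seed in $C$ would stay in $C$, which has no gate. So $C$ contains at most one bar.

At most one such component meets $O$. Suppose that a component $C$ disjoint from $O$ contains a bar. All neighbours of $C$ are interior nodes of $P$. The bar lies on a cycle $O'$ within $C$ and the interior of $P$, since otherwise one of its two edges would be a cut vertex of $G$. This cycle has exactly one bar and avoids the ends of $P$. These ends are attachments, so they also lie outside $\fl(O')\subseteq K$. This contradicts minimality.

Now let $K$ consist of $\beta\le1$ bars and $\tau$ triangles of $G$, of which $a$ are attachments. Then $2|E(K)|=3\tau+2\beta-a$. Exactly $3\tau+\beta$ edges of $G$ meet $E(K)$, and at most $a$ edges remain from them after the identification. So $\delta(G)$ increases by at least
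\[
(3\tau+\beta-a)-2(|E(K)|-1)=2-\beta\ge1.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:cyc}
We have $\cyc(\Gamma)=O(k)$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_\nu$ be the hulls of $\nu$ disjoint path seeds, and put $F_i=\fl(A_i)$. A connected set that contains a gate and avoids $A_i$ also avoids $F_i$. By Lemma~\ref{lem:hull}, this shows first that $A_j\cap F_i=\varnothing$, and then that $F_i\cap F_j=\varnothing$, for $i\ne j$. So the sets $F_i$ are disjoint and connected, and each contains a gate. Choose $K_i\subseteq F_i$ by Lemma~\ref{lem:gain}.

A \emph{connector} is an edge of $\Gamma$ between two different sets $F_i$, or the set of edges incident with a component of $\Gamma-\bigcup_iF_i$ that has no outer node. Each connector touches at least two of the sets $F_i$. Contracting these sets shows that there are at most $\cyc(\Gamma)+\nu$ connectors. By Lemma~\ref{lem:nu}, this is at most $\gamma_2(\nu+k)$ for an absolute constant $\gamma_2\ge1$.

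Choose each index independently with probability $p=1/(2\gamma_2)$. Let $(G',L)$ be the reduction whose classes are the sets $E(K_i)$ for chosen $i$. These sets are pairwise non-adjacent in $G$. Hence $L$ is stable and $\delta(G')\ge3-k+|L|$.

At most $|N(D)|$ components of $G'-L$ meet $V\setminus D$. Let $Q$ be any other component, viewed as a connected set of edges of $\Gamma$. It touches no outer node. It therefore touches no unchosen $F_i$, since it would then contain all of $E(F_i)$. Nor is it contained in $E(F_i)$ for a chosen $i$. Indeed, an edge of $Q$ would then have an end outside $K_i$. As $\fl(K_i)=K_i$, a path avoiding $K_i$ leads from this end to an outer node, and $Q$ would either reach that node or contain an edge leaving $F_i$.

It follows that $Q$ contains a connector, and that all sets $F_i$ touched by this connector are chosen. A given connector has this property with probability at most $p^2$. Taking expectations in Lemma~\ref{lem:red} gives
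\[
3-k+p\nu\le2+|N(D)|+p^2\gamma_2(\nu+k).
\]
Thus $\nu=O(k)$, and the result follows from Lemma~\ref{lem:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete $\cyc(\Gamma)$ edges from $\Gamma$ to leave a spanning tree. Then delete the at most three edges at a weighted centroid of this tree, so that no remaining component has more than $|T|/2$ edges from $T$. The deleted edges, together with $N(D)$, form a set $X$ of $O(k)$ vertices of $G$. Since $D$ contains more than half of $T$, no component of $G-X$ does. As $|X|\le\theta$, this contradicts the choice of $T$. So the theorem holds with $\gamma=4\gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
In time $2^{O(k)}n$, the algorithm of~\cite{BDD} either reports that $G$ has treewidth greater than $\gamma k$, or returns a tree decomposition of width at most $5\gamma k+4$. In the first case $G$ has a stable cut and a NAC-colouring, by Theorems~\ref{thm:main} and~\ref{thm:GLS}.

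In the second case we use dynamic programming. A stable cut exists exactly when $V$ can be partitioned into a stable set and two nonempty sets with no edge between them. This can be tested with three states for each vertex of a bag and two bits recording nonemptiness, in time $2^{O(k)}n$. NAC-colourings can be counted in linear time on graphs of bounded treewidth~\cite{LL}.

Finally, a graph of maximum degree four has at most $2n$ edges, so we may take $k=3$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have not tried to optimise $\gamma$, and the value given by the proof is far too large for practical use. It would be interesting to have an explicit description, in the style of~\cite{LP}, of the graphs of maximum degree four that have no stable cut.

Corollary~\ref{cor:alg} concerns the decision problems. When the treewidth is large, the algorithm answers without producing a cut, and an efficient search version would be useful. We also ask whether the dependence on $k$ can be made single-exponential for NAC-colourings.

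Finally, Chernyshev, Rauch and Rautenbach~\cite{CRR} conjecture that every graph with at most $3n-7$ edges has a cut inducing a forest. Our proof depends on being able to forbid many vertices without changing the edge count. We do not know whether forest cuts satisfy a useful analogue of Theorem~\ref{thm:avoid}.

\end{document}
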